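\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\Lss}{L_{\rm ss}}
\newcommand{\kc}{\kappa_{\rm c}}
\newcommand{\df}{{\rm df}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the uniqueness threshold]{A short proof of the uniqueness threshold for vanishing viscosity solutions to the forced 2D Euler equations}
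\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albritton, Colombo, and Mescolini found a self-similar force for which the inviscid limit of the 2D Navier-Stokes equations has a sharp threshold. Initial data of size $o(\nu^{\kc})$ lead to the radial Euler solution, while suitable data of size $\nu^{\kc}$ lead to non-radial ones. We give a short, self-contained proof of their theorem. It combines a semigroup bound for velocities in $H^{-1}$ with the energy and enstrophy estimates, and it uses an explicit hollow vortex whose instability is decided by a $3\times3$ matrix. No symmetry is required of the initial data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vishik~\cite{V1,V2} showed that, for every finite $p>2$, the forced Euler equations
\begin{equation}\label{eq:E}
\p_t u+u\cdot\nabla u+\nabla\pi=\bar f,\qquad \Div u=0
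\end{equation}
on $\R^2$ can have several solutions with the same initial datum and vorticity in $L^p$. With the same force, the Navier-Stokes problem
\begin{equation}\label{eq:NS}
\p_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla\pi^\nu=\nu\Delta u^\nu+\bar f,\qquad \Div u^\nu=0,\qquad u^\nu|_{t=0}=u_0^\nu
\end{equation}
is well-posed. Albritton, Colombo, and Mescolini~\cite{ACM} determined how small $u_0^\nu$ must be for the limit $\nu\to0^+$ to single out one Euler solution. Our purpose is to give a simpler proof of their result, which we state as follows. A \emph{radial} field, or \emph{vortex}, is a divergence-free field whose vorticity depends only on $|x|$.

\begin{theorem}\label{thm:main}
Let $p\in(2,\infty)$, $\alpha\in(0,2/p)$, and $s\ge0$. There exist a radial self-similar solution $\bar u$ of~\eqref{eq:E}, with $\bar u|_{t=0}=0$ and force
\[
\bar f\in L^1_t(L^2\cap W^{1,p})_x(\R^2\times(0,1)),
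\]
and an exponent $\kc>0$ with the following properties. Let $Y_\nu$ be the dimensionless $H^{2+s}$ norm~\eqref{eq:Y}, and let $u^\nu$ solve~\eqref{eq:NS} with divergence-free data $u_0^\nu$.
\begin{enumerate}[leftmargin=*]
\item If $\|u_0^\nu\|_{Y_\nu}=o(\nu^{\kc})$ as $\nu\to0^+$, then $u^\nu\to\bar u$ in $L^\infty_t(L^2\cap W^{1,p})_x(\R^2\times(0,T))$ for every $T>0$.
\item There exist $c_0,c_1>0$ and data $u^\nu_{\rm in}\in C_c^\infty$, $m_0$-fold symmetric for some $m_0\ge2$, with $\|u^\nu_{\rm in}\|_{Y_\nu}=c_0\nu^{\kc}$, such that the following holds. If
\[
\|u_0^\nu-u_{\rm in}^\nu\|_{Y_\nu}\le c_1\nu^{\kc},
\]
then every sequence $\nu\to0^+$ has a subsequence along which $u^\nu$ converges in $L^\infty_t(L^2\cap W^{1,p})_x(\R^2\times(0,1))$ to a solution $u^{\rm E}$ of~\eqref{eq:E} with zero datum. This solution is non-radial at every time $t\in(0,1]$.
\end{enumerate}
In both cases, the convergence is strong in $L^\infty_tW^{1,q}_x$ for all $q\in[2,2/\alpha)$ and weak-$*$ in $L^\infty_tW^{1,2/\alpha}_x$.
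\end{theorem}

This contains~\cite[Theorem 1.1]{ACM} and the refinements in~\cite[Section 1.3]{ACM}. The data $u_0^\nu$ are assumed there to be $m_0$-fold symmetric, and here they are arbitrary.

We keep the outline of~\cite{ACM}, in which the solution crosses a viscous initial layer and then follows an inviscid instability. The simplification has three sources.
\begin{itemize}[leftmargin=*]
\item We measure the velocity in $H^{-1}$ and $H^1$. Every error term maps $H^1$ to $H^{-1}$, and energy and enstrophy return the two lost derivatives. This replaces the weighted estimates on the vorticity gradient and all regularity theory for eigenfunctions.
\item We use a vortex with three thin vorticity layers. A real $3\times3$ matrix has at most one eigenvalue in the upper half-plane, which rules out Jordan blocks. We then pass to the self-similar operator by comparing two semigroups at a single time. This replaces the uniform resolvent estimates and the singular perturbation theory.
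\item The vortex vanishes near the origin, and the effect of viscosity on it can be read from one Fourier integral.
\end{itemize}
We use no result of~\cite{ACM}, and we do not assume the existence of an unstable vortex.

Throughout, $\|\cdot\|_{H^k}=\|(1-\Delta)^{k/2}\cdot\|_{L^2}$, the subscript $\df$ means divergence-free, and $\PP$ is the Leray projector. In particular, $\|U\|_{H^1}^2=\|U\|_{L^2}^2+\|\curl U\|_{L^2}^2$ on $H^1_\df$.

\subsection{The force and the inviscid instability}
Fix $\alpha\in(0,1)$ and set
\[
\gamma=\frac2\alpha-1,\qquad \xi=\frac{x}{t^{1/\alpha}},\qquad \tau=\log t.
\]
The \emph{profile} of a velocity field $t^{1/\alpha-1}U(\xi,\tau)$ is $U$. Its vorticity is $t^{-1}\Omega(\xi,\tau)$, where $\Omega=\curl U$. Given a vortex $\bar U\in C_c^\infty(\R^2)$, let
\begin{equation}\label{eq:force}
\bar u=t^{1/\alpha-1}\bar U(\xi),\qquad \bar f=\p_t\bar u.
\end{equation}
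Since $\bar u\cdot\nabla\bar u$ is a gradient, $\bar u$ solves~\eqref{eq:E}. By scaling,
\begin{equation}\label{eq:fscale}
\|\bar f(t)\|_{L^q}=Ct^{\frac1\alpha+\frac2{\alpha q}-2},\qquad \|\nabla\bar f(t)\|_{L^q}=Ct^{\frac2{\alpha q}-2}.
\end{equation}
On bounded time intervals we therefore have $\bar f\in L^\infty_tL^2_x\cap L^1_tW^{1,q}_x$ for $2\le q<2/\alpha$. In particular, for $u_0^\nu\in H^1_\df$, problem~\eqref{eq:NS} has a unique global solution, which lies in $C_tH^1_x\cap L^2_tH^2_x$ on bounded intervals~\cite[Chapter III]{T}.

The equation for the profile, linearized at $\bar U$, is $\p_\tau U=\Lss U$, where
\begin{equation}\label{eq:Lss}
\Lss U=\Big(1-\frac1\alpha+\frac\xi\alpha\cdot\nabla\Big)U-\PP(\bar U\cdot\nabla U+U\cdot\nabla\bar U).
\end{equation}
We study it on the Hilbert space $X=H^{-1}_\df(\R^2)$. Rotations act unitarily on $X$. After complexification, they split it into the orthogonal subspaces $X_m$, $m\in\mathbb Z$, of fields with vorticity of the form $h(r)e^{im\theta}$. The radial fields form $X_0$.

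\begin{proposition}\label{prop:lin}
There exist a vortex $\bar U\in C_c^\infty(\R^2\setminus\{0\})$, $a>0$, and $m_0\ge2$ such that $\Lss$ generates a strongly continuous semigroup on $X$ with
\begin{equation}\label{eq:sg}
\|e^{\tau\Lss}\|_{X\to X}\le Ce^{a\tau},\qquad\forall\tau\ge0,
\end{equation}
and has an eigenfunction $\eta\in X_{m_0}$ whose eigenvalue has real part $a$.
\end{proposition}

Theorem~\ref{thm:main} holds with this $\bar U$ in~\eqref{eq:force}.

\subsection{The critical exponent and the norm $Y_\nu$}
The viscous length and time scales are $\ell_\nu=\nu^{1/(2-\alpha)}$ and $T_\nu=\ell_\nu^\alpha=\nu^{1/\gamma}$. The rescaling
\begin{equation}\label{eq:rescale}
u^\nu(x,t)=\ell_\nu^{1-\alpha}u(x/\ell_\nu,t/T_\nu)
\end{equation}
preserves $\bar u$ and $\bar f$, so $u$ solves~\eqref{eq:NS} with unit viscosity. We denote its datum by $u_0$. As in~\cite{ACM}, we define
\begin{equation}\label{eq:Y}
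\|u_0^\nu\|_{Y_\nu}=\ell_\nu^{\alpha+s}\|u_0^\nu\|_{\dot H^{2+s}}+\ell_\nu^{\alpha-2}\|u_0^\nu\|_{L^2},\qquad \kc=\frac a\gamma.
\end{equation}
Then $\|u_0^\nu\|_{Y_\nu}=\|u_0\|_{Y_1}$ and $\nu^{\kc}=T_\nu^a$. The threshold is thus the size of a perturbation which, growing like $t^a$, reaches order one at the rescaled time $1/T_\nu$.

\subsection{Strategy of the proof}
We work with unit viscosity until Section~\ref{sec:final}.

\subsubsection{The modified background}
Let $\tilde u$ solve $\p_t\tilde u=\Delta\tilde u+\bar f$ with zero datum. It is radial, so it also solves the Navier-Stokes equations. We write
\begin{equation}\label{eq:decomp}
u=\tilde u+w,\qquad \text{with profile}\qquad \bar U+D(\tau)+U(\tau),
\end{equation}
where $D$ is the profile of $\tilde u-\bar u$ and $U$ is that of $w$. In Section~\ref{sec:background} we show that $D$ decays like $e^{-\zeta\tau}$, where $\zeta=\alpha\gamma/4$.

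\subsubsection{The initial layer}
Up to any fixed time, the evolution of $w$ is nearly linear, and it can reach nearly any direction.

\begin{theorem}[Initial layer]\label{thm:layer}
For each $\tau_0\ge0$ there exist $C>0$ and a bounded linear operator $S$ on $H^1_\df$, which has dense range and commutes with rotations, such that
\[
\|U(\tau_0)-Su_0\|_{H^1}\le C\|u_0\|_{H^1}^2\qquad\text{whenever }\|u_0\|_{H^1}\le C^{-1}.
\]
\end{theorem}

\subsubsection{Long-time behavior}
Afterward, $U$ follows the inviscid semigroup for as long as it is small.

\begin{theorem}[Long-time behavior]\label{thm:long}
There exist $\tau_*,\delta,C_0>0$ such that, if $\tau\ge\tau_0\ge\tau_*$ and
\[
E(\tau):=e^{a(\tau-\tau_0)}\|U(\tau_0)\|_{H^1}\le\delta,
\]
then
\begin{align}
\|U(\tau)\|_{H^1}&\le C_0E(\tau),\label{eq:upper}\\
\|U(\tau)-e^{(\tau-\tau_0)\Lss}U(\tau_0)\|_X&\le C_0\big(e^{-\zeta\tau_0}+E(\tau)\big)E(\tau).\label{eq:approx}
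\end{align}
\end{theorem}

\subsubsection{Conclusion}
Part (1) of Theorem~\ref{thm:main} comes from~\eqref{eq:upper}. For part (2), we use Theorem~\ref{thm:layer} to aim $U(\tau_0)$ near the direction of $\Re\eta$, and~\eqref{eq:approx} then gives a lower bound on the non-radial part of $U$.

\subsection{Further context}
The statement of Theorem~\ref{thm:main}, the rescaling, the modified background, and the use of backward uniqueness in the initial layer are due to~\cite{ACM}. That paper also describes the viscous solutions in $W^{2,2+\sigma}$, a finer topology than the theorem requires, and we do not reproduce this description.

The idea of making a steady instability self-similar by taking a large amplitude is Vishik's; see also the monograph~\cite{book} and the direct construction of Dolce and Mescolini~\cite{DM}. The closest antecedent of Section~\ref{sec:spectral} is the work of Castro, Faraco, Mengual, and Solera~\cite{CFMS}. They smooth a piecewise constant vortex with two jumps, and we borrow their reduction to a matrix and their rescaled variables in the layers. We add a third jump to make the vortex hollow, and we control all modes in order to obtain~\eqref{eq:sg} with no loss in the exponent. The relation between the essential growth of the linearized Euler semigroup in Sobolev spaces and the Lyapunov exponent of the flow is studied in~\cite{SL}.

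Closing an instability argument with a semigroup bound in a weak norm and a vorticity estimate in a strong one goes back to Bardos, Guo, and Strauss~\cite{BGS} and Lin~\cite{Lin}. The log-convexity argument in Section~\ref{sec:layer} is classical~\cite{BT,G}. Lemma~\ref{lem:compact} is a simple case of the strong convergence of vorticity in the inviscid limit~\cite{CCS,NSW}, and we include its proof.

Non-uniqueness without a force has recently been announced by Choi~\cite{Choi}, Coiculescu~\cite{Coi}, and Hou, Qin, Song, and Zhang~\cite{HQSZ}, by multiscale constructions. The last paper also reports a manuscript claiming non-unique unforced inviscid limits. Our argument is independent of these works.

\section{Spectral problem}\label{sec:spectral}

This section proves Proposition~\ref{prop:lin}. Fields are complex-valued, and $\|\cdot\|$ is the operator norm. We use two textbook facts.
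\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The spectrum of a bounded operator is upper semicontinuous in the operator norm, and the rank of the Riesz projection associated with a contour in the resolvent set is locally constant~\cite[Theorems IV.3.1 and IV.3.16]{Kato}.
\item\label{F2} Let $M$ generate a strongly continuous semigroup of polynomial growth, let $K$ be compact, and let $b>0$. Then the spectrum of $M+K$ in $\{\Re\lambda\ge b\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the kernel of their Riesz projection, $e^{t(M+K)}$ has growth bound less than $b$~\cite[IV.2.11, IV.2.12, and V.3.1]{EN}.
\end{enumerate}

\subsection{Transport plus compact}
Let $V=A(|\xi|^2)\xi^\perp$ be a real, smooth, compactly supported vortex, with vorticity $W(|\xi|^2)$. An element $U$ of $X$ is determined by $\Omega=\curl U$. For $\kappa\in[0,1]$, define $L_\kappa=M_\kappa+K$ by
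\[
\curl M_\kappa U=-\Div\big((V-\kappa\xi)\Omega\big),\qquad \curl KU=-U\cdot\nabla W.
\]
These operators commute with rotations and with complex conjugation. Taking the curl of~\eqref{eq:Lss} shows that
\begin{equation}\label{eq:LssLk}
\Lss=\frac1{\alpha\kappa}L_\kappa-\gamma\qquad\text{when}\qquad\bar U=\frac1{\alpha\kappa}V.
\end{equation}

\begin{lemma}\label{lem:transport}
The operator $K$ is compact on $X$, and $M_\kappa$ generates a strongly continuous semigroup. There is a constant $C$ such that, for all $t\ge0$,
\begin{equation}\label{eq:poly}
\sup_{\kappa\in[0,1]}\|e^{tM_\kappa}\|\le C(1+t)^2,\qquad \limsup_{\kappa\to0^+}\|e^{tL_\kappa}-e^{tL_0}\|\le 2C(1+t)^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $KU=-\PP(WU^\perp)$. If $U_n\rightharpoonup0$ in $X$, then $WU_n^\perp$ and $U_n\cdot\nabla W$ tend to zero in $H^{-2}$, by Rellich's theorem. Hence $KU_n$ and its curl tend to zero in $H^{-2}$, that is, $KU_n\to0$ in $X$. So $K$ is compact.

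In complex notation, the flow of $V-\kappa\xi$ is $\Phi_t=e^{-\kappa t}\Psi_t$, where
\[
\Psi_t(\xi)=e^{i\Theta_t(\xi)}\xi,\qquad \Theta_t(\xi)=\int_0^tA(e^{-2\kappa t'}|\xi|^2)\,dt'.
\]
The map $\Psi_t$ preserves area. Since $(1+|\xi|)|\nabla\Theta_t|+|\xi||\nabla^2\Theta_t|\le Ct$, we have $|\nabla\Psi_t|^2+|\nabla^2\Psi_t|\le C(1+t)^2$. In two dimensions, the dilation $\varphi\mapsto\varphi(e^{-\kappa t}\,\cdot)$ does not increase $\|\nabla\varphi\|_{H^1}$. Therefore,
\[
\|\nabla^\perp(\varphi\circ\Phi_t)\|_{H^1}\le C(1+t)^2\|\nabla^\perp\varphi\|_{H^1},\qquad\forall\varphi\in C_c^\infty.
\]
The test fields $\nabla^\perp\varphi$ are dense in $H^1_\df$ and in its dual $X$. Thus $\nabla^\perp\varphi\mapsto\nabla^\perp(\varphi\circ\Phi_t)$ extends to a semigroup on $H^1_\df$. Its adjoint pushes the vorticity forward by $\Phi_t$, and this adjoint is $e^{tM_\kappa}$. This proves the first bound. Both semigroups are strongly continuous in $(t,\kappa)$, as one sees on test fields.

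Since $K$ is compact, it follows that $e^{tM_\kappa}K$ and $e^{tM_\kappa}Ke^{t'M_\kappa}$ converge in operator norm as $\kappa\to0$. Hence, so does each integrand in the Dyson series
\[
e^{tL_\kappa}-e^{tM_\kappa}=\sum_{n\ge1}\int_{t_0+\dots+t_n=t}e^{t_0M_\kappa}Ke^{t_1M_\kappa}\cdots Ke^{t_nM_\kappa}.
\]
By dominated convergence, $e^{tL_\kappa}-e^{tM_\kappa}\to e^{tL_0}-e^{tM_0}$ in norm. The second bound now follows from the first.
\end{proof}

\subsection{An unstable hollow vortex}

\begin{lemma}\label{lem:vortex}
There exist a vortex $V\in C_c^\infty(\R^2\setminus\{0\})$ and $b>0$ such that $L_0$ has an eigenvalue in $\{\Re\lambda\ge b\}$. In each $X_m$ it has at most one such eigenvalue, counted with algebraic multiplicity, and it has none when $|m|\le1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the vortex.} We use the variable $y=|\xi|^2$. Let
\[
(y_1,y_2,y_3)=(1,2,4),\qquad(d_1,d_2,d_3)=(2,-3,1),
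\]
and let $\varrho\in C_c^\infty(-1,1)$ be an even probability density. For $\epsilon\in[0,1/4]$, define a signed measure $dW$ and a function $A$ by
\[
\int h\,dW=\sum_{j=1}^3d_j\int h(y_j+\epsilon\sigma)\varrho(\sigma)\,d\sigma,\qquad 2A(y)=\int\Big(1-\frac{y'}y\Big)_+dW(y').
\]
The vorticity of $V=A\xi^\perp$ is $2(yA)'=\int_0^ydW=W(y)$. Since $\sum d_j=\sum d_jy_j=0$, the function $A$ vanishes outside $[3/4,17/4]$. It is smooth when $\epsilon>0$.

\textbf{Step 2: the Rayleigh operator.} We have $L_0=0$ on $X_0$, and conjugation exchanges $X_m$ and $X_{-m}$. So let $m\ge1$. Let $\mathcal H$ be the $L^2$ space of the measure $|d_j|\varrho(\sigma)\,d\sigma$ on $\{1,2,3\}\times(-1,1)$, which does not depend on $\epsilon$. For $h\in\mathcal H$, set
\[
(\mathcal T_m^\epsilon h)_j(\sigma)=2mA(y_j+\epsilon\sigma)h_j(\sigma)+\sum_{l=1}^3d_l\int k_m(y_j+\epsilon\sigma,y_l+\epsilon\sigma')h_l(\sigma')\varrho(\sigma')\,d\sigma',
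\]
where $k_m(y,y')=(\min\{y,y'\}/\max\{y,y'\})^{m/2}$. For each $m$, this operator is norm continuous in $\epsilon\in[0,1/4]$.

When $\epsilon>0$, regard $h$ as a function of $y=y_j+\epsilon\sigma$, and let $U_h\in X_m$ be the field with vorticity $hW'e^{im\theta}$. Its stream function is $-\frac1{4m}e^{im\theta}\int k_m(y,y')h(y')\,dW(y')$, so
\[
V\cdot\nabla\curl U_h=imAhW'e^{im\theta},\qquad U_h\cdot\nabla W=\frac i2W'e^{im\theta}\int k_m(y,y')h(y')\,dW(y').
\]
That is, the injective map $h\mapsto U_h$ intertwines $-\frac i2\mathcal T_m^\epsilon$ with $L_0$.

Suppose that $U\in X_m$, $\Re\lambda>0$, and $(\lambda-L_0)U=U_h$. Then
\[
(\lambda+imA)\,\Omega=W'\,(he^{im\theta}-2\xi\cdot U).
\]
This gives $\Omega\in H^{-1}$, hence $U\in L^2$, and then $U=U_{\tilde h}$ for some $\tilde h\in\mathcal H$. By induction, all generalized eigenfunctions with $\Re\lambda>0$ have this form. Thus the eigenvalues of $L_0|_{X_m}$ with $\Re\lambda>0$ are the numbers $-iz/2$, where $z$ is an eigenvalue of $\mathcal T_m^\epsilon$ with $\Im z>0$, and the algebraic multiplicities agree.

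\textbf{Step 3: the case $\epsilon=0$.} Here $2A(y_j)=0,1,0$ for $j=1,2,3$. On functions with $\int h_j\varrho=0$ for all $j$, the operator $\mathcal T^0_m$ is a real multiplier. On the complementary space of functions independent of $\sigma$, it is the matrix
\[
\mathsf T_m=\begin{pmatrix}2&-3k&k^2\\2k&m-3&k\\2k^2&-3k&1\end{pmatrix},\qquad k=2^{-m/2}.
\]
This matrix is real. Hence the spectrum of $\mathcal T_m^0$ in $\{\Im z>0\}$ is either empty or a single algebraically simple eigenvalue. It is empty for $m=1$, since $\det(z-\mathsf T_1)=z^2(z-1)$. It is not empty for $m=3$, since
\[
\tr\big[(\mathsf T_3-I)^2\big]=2-18k^2+4k^4=-\tfrac3{16}<0.
\]
Let $4b>0$ be the imaginary part of this eigenvalue of $\mathsf T_3$.

\textbf{Step 4: smoothing.} In $\mathcal T_m^\epsilon$, the multiplier and the terms with $l=j$ are self-adjoint. In the terms with $l\ne j$, we have $k_m\le(5/7)^{m/2}$. So the spectrum lies within $C(5/7)^{m/2}$ of the real axis, uniformly in $\epsilon$. It therefore avoids $\{\Im z\ge2b\}$ for all $m$ beyond some $m_1$ independent of $\epsilon$. For the finitely many $m\le m_1$, Step 3 and~\ref{F1} give the claim when $\epsilon>0$ is small.
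\end{proof}

\subsection{The self-similar operator}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Take $V$ from Lemma~\ref{lem:vortex}. By~\ref{F2}, the real part attains a maximum $a_0\ge b$ on the spectrum of $L_0$. The generalized eigenspaces are invariant under rotations, so they split into modes. Let $J$ be the finite set of $m$ for which $X_m$ carries an eigenvalue $\lambda_m$ with real part $a_0$. By Lemma~\ref{lem:vortex}, $|m|\ge2$ on $J$, and the Riesz projection $P_m$ of $L_0|_{X_m}$ at $\lambda_m$ has rank one. Extend $P_m$ by zero to the other modes. Then~\ref{F2} and~\eqref{eq:poly} give
\begin{equation}\label{eq:timeone}
\lim_{t\to\infty}\ \limsup_{\kappa\to0^+}\Big\|e^{-a_0t}e^{tL_\kappa}-\sum_{m\in J}e^{it\Im\lambda_m}P_m\Big\|=0.
\end{equation}

By~\eqref{eq:timeone} and~\ref{F1}, we can fix $t_1\ge2/a_0$ so large that the following holds for all small $\kappa$. On each $X_m$ with $m\in J$, the operator $e^{-a_0t_1}e^{t_1L_\kappa}$ has one algebraically simple eigenvalue of modulus greater than $1/2$, and the rest of its spectrum lies in $\{|z|<1/4\}$. On the orthogonal complement of these modes, it has norm less than $1/4$.

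The semigroup $e^{tL_\kappa}$ commutes with the corresponding Riesz projections. Hence
\[
X=X'\oplus\bigoplus_{m\in J}\mathbb C\eta_m,\qquad\eta_m\in X_m,
\]
where all summands are closed and invariant. In particular, each $\eta_m$ is an eigenfunction of $L_\kappa$. Let $a_\kappa$ be the largest real part of their eigenvalues. Then $e^{a_\kappa t_1}>\frac12e^{a_0t_1}$, so $a_\kappa\ge a_0/2$. On $X'$, the spectral radius of $e^{t_1L_\kappa}$ is at most $\frac14e^{a_0t_1}<e^{a_\kappa t_1}$. Consequently, $\|e^{tL_\kappa}\|\le C_\kappa e^{a_\kappa t}$ for all $t\ge0$.

Finally, fix $\kappa$ so small that $a:=a_\kappa/(\alpha\kappa)-\gamma>0$, and apply~\eqref{eq:LssLk}. We let $\eta$ be an $\eta_m$ which attains $a_\kappa$, conjugated if necessary so that its mode $m_0$ is positive.
\end{proof}

\section{The modified background}\label{sec:background}

Since $\bar f\in L^\infty_tL^2_x$, we have $\tilde u\in L^2_tH^2_x$ on bounded time intervals. For large times we need the following estimate, which uses that $\bar\Omega=\curl\bar U$ vanishes at the origin.

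\begin{lemma}\label{lem:D}
For $\tau\ge0$, we have $\|D(\tau)\|_{H^{2+\alpha/2}}\le Ce^{-\zeta\tau}$, where $\zeta=\alpha\gamma/4$.
\end{lemma}

\begin{proof}
Let $g(|k|)=\int e^{-ik\cdot\xi}\bar\Omega\,d\xi$. This function decays rapidly, and
\begin{equation}\label{eq:cancel}
\int_0^\infty g(\rho)\rho\,d\rho=2\pi\bar\Omega(0)=0.
\end{equation}
The difference $\tilde\omega-\bar\omega$ of the vorticities solves the heat equation with source $\Delta\bar\omega$ and zero datum. Its Fourier transform is therefore
\[
-|k|^2\int_0^te^{-(t-t')|k|^2}(t')^{2/\alpha-1}g\big((t')^{1/\alpha}|k|\big)\,dt'.
\]
We substitute $\rho=(t')^{1/\alpha}|k|$ and pass to profiles. With $\mu=e^{-\gamma\tau}\le1$, the result is
\begin{equation}\label{eq:Dhat}
\widehat{\curl D}(k)=-\alpha\mu\int_0^{|k|}e^{-z(1-\vartheta)}g(\rho)\rho\,d\rho,\qquad z=\mu|k|^2,\quad\vartheta=\Big(\frac\rho{|k|}\Big)^\alpha.
\end{equation}
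For $|k|\le1$, this gives $|\widehat D(k)|\le C\mu$. For $|k|\ge1$, by~\eqref{eq:cancel}, the integral equals
\[
\int_0^{|k|/2}\big(e^{-z(1-\vartheta)}-e^{-z}\big)g(\rho)\rho\,d\rho+O(|k|^{-4}).
\]
In this range $\vartheta\le2^{-\alpha}$, so $0\le e^{-z(1-\vartheta)}-e^{-z}\le z\vartheta e^{-z(1-\vartheta)}\le C\vartheta e^{-cz}$ for some $c>0$. Hence $|\widehat{\curl D}(k)|\le C\mu(|k|^{-\alpha}e^{-c\mu|k|^2}+|k|^{-4})$, and
\[
\|D\|_{H^{2+\alpha/2}}^2\le C\mu^2+C\mu^2\int_{\R^2}|k|^{2-\alpha}e^{-2c\mu|k|^2}\,dk\le C\mu^{\alpha/2}.\qedhere
\]
\end{proof}

\begin{remark}
The condition $\bar\Omega(0)=0$ cannot be dropped. For a general vortex in $C_c^\infty$, formula~\eqref{eq:Dhat} and dominated convergence give
\[
\mu^{-1}\widehat{\curl D}(k/\sqrt\mu)\to-2\pi\alpha\bar\Omega(0)e^{-|k|^2}\qquad\text{as }\tau\to\infty.
\]
By Fatou's lemma, $\liminf\|\nabla\curl D\|_{L^2}\ge c|\bar\Omega(0)|$. So this condition should be added to the hypotheses of~\cite[Lemma 3.3]{ACM}. The cancellation used there holds away from the origin but leaves a term supported at the origin. This is why we work with a hollow vortex.
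\end{remark}

\section{Initial layer: Proof of Theorem~\ref{thm:layer}}\label{sec:layer}

Let $t_0=e^{\tau_0}$. Constants in this section may depend on $t_0$. The perturbation solves
\[
\p_tw=\Delta w+B(t)w-\PP(w\cdot\nabla w),\qquad B(t)w=-\PP(\tilde u\cdot\nabla w+w\cdot\nabla\tilde u),
\]
with $w(0)=u_0$. We have $\|B(t)\|_{H^1\to L^2}\le n(t):=C\|\tilde u(t)\|_{H^2}$, and $n\in L^2(0,t_0)$.

\textbf{Step 1: linearization.} Let $\mathcal E=C([0,t_0];H^1)\cap L^2(0,t_0;H^2)$. The $H^1$ energy estimate and Gronwall's lemma show that $\p_tv=\Delta v+Bv+g$ is well-posed in $\mathcal E$, with
\begin{equation}\label{eq:linE}
\|v\|_{\mathcal E}\le C\big(\|v(0)\|_{H^1}+\|g\|_{L^2_{t,x}}\big).
\end{equation}
Let $v$ be the solution with $g=0$ and $v(0)=u_0$, and let $Su_0$ be its profile at time $t_0$. The operator $S$ is bounded, and it commutes with rotations because $\tilde u$ is radial. Since $\|w\cdot\nabla w\|_{L^2_{t,x}}\le C\|w\|_{\mathcal E}^2$, estimate~\eqref{eq:linE} and continuity in time give $\|w\|_{\mathcal E}\le C\|u_0\|_{H^1}$ for small data. Applying~\eqref{eq:linE} to $w-v$ then gives $\|w-v\|_{\mathcal E}\le C\|u_0\|_{H^1}^2$.

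\textbf{Step 2: dense range.} Suppose that $\phi_0\in X$ annihilates $v(t_0)$ for every $u_0\in H^1_\df$. Since $\|B(t)^*\|_{L^2\to X}\le n(t)$, the energy estimate in $X$ provides a solution of the adjoint problem
\[
\p_t\phi=\Delta\phi+B(t_0-t)^*\phi,\qquad\phi(0)=\phi_0,
\]
in $C([0,t_0];X)\cap L^2(0,t_0;L^2)$. The pairing $\langle\phi(t),v(t_0-t)\rangle$ is constant, so $\phi(t_0)=0$. We must show that $\phi_0=0$.

Write the equation as $\p_t\phi+\mathcal A\phi=g$, where $\mathcal A=1-\Delta$ and $\|g\|_X\le\bar n\|\phi\|_{L^2}$, with $\bar n(t)=1+n(t_0-t)$. Since $g\in L^2_tX$, parabolic regularity gives $\p_t\phi,\mathcal A\phi\in L^2_tX$ away from $t=0$. As long as $\phi\neq0$, let
\[
\Lambda=\frac{\|\phi\|_{L^2}^2}{\|\phi\|_X^2}=\frac{(\mathcal A\phi,\phi)_X}{\|\phi\|_X^2},\qquad\psi=(\mathcal A-\Lambda)\phi.
\]
Using $(\psi,\phi)_X=0$, we compute
\[
\Lambda'=\frac{2(g-\psi,\psi)_X}{\|\phi\|_X^2}\le\frac{\|g\|_X^2}{2\|\phi\|_X^2}\le\frac12\bar n^2\Lambda,\qquad\big(\log\|\phi\|_X\big)'\ge-\Lambda-\bar n\sqrt\Lambda.
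\]
If $\phi_0\ne0$, we start from a small positive time. The first inequality keeps $\Lambda$ bounded, and the second then prevents $\phi$ from reaching zero. This contradicts $\phi(t_0)=0$. \qed

\section{Nonlinear argument: Proof of Theorem~\ref{thm:long}}

Let $N(\tau)=\|U(\tau)\|_{H^1}$ and $\Omega=\curl U$. We may assume $N(\tau_0)>0$, since otherwise $U$ vanishes for $\tau\geq\tau_0$ by uniqueness. Constants in this section are independent of $\tau_0$.

\textbf{Step 1: the estimate in $H^{-1}$.} The profile solves $\p_\tau U=\Lss U+F$, where
\[
F=e^{-\gamma\tau}\Delta U-\PP\Div(D\otimes U+U\otimes D+U\otimes U).
\]
By Lemma~\ref{lem:D} and the embedding $H^1\subset L^4$, we have $\|F\|_X\le C(e^{-\zeta\tau}+N)N$. Duhamel's formula holds in $X$: for the transport part, test the vorticity equation against the functions $\varphi\circ\Phi_t$ of Lemma~\ref{lem:transport}, and then add the bounded operator $K$. Set
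\[
\mathcal N(\tau)=\sup_{\tau'\in[\tau_0,\tau]}e^{-a(\tau'-\tau_0)}N(\tau').
\]
By~\eqref{eq:sg},
\begin{equation}\label{eq:weak}
\begin{aligned}
e^{-a(\tau-\tau_0)}\|U(\tau)-e^{(\tau-\tau_0)\Lss}U(\tau_0)\|_X&\le C\int_{\tau_0}^\tau\big(e^{-\zeta\tau'}+N(\tau')\big)\mathcal N(\tau')\,d\tau'\\
&\le C\big(e^{-\zeta\tau_0}+e^{a(\tau-\tau_0)}\mathcal N(\tau)\big)\mathcal N(\tau).
\end{aligned}
\end{equation}

\textbf{Step 2: the estimate in $H^1$.} We add the energy and enstrophy identities for $w$ and pass to profiles. The transport terms vanish. The viscous terms have a good sign, and so do the scaling terms $-\gamma\|U\|_{L^2}^2$ and $(1-\frac1\alpha)\|\Omega\|_{L^2}^2$. What remains is
\[
\tfrac12(N^2)'\le\|\nabla(\bar U+D)\|_{L^\infty}\|U\|_{L^2}^2+\|U\cdot\nabla(\bar\Omega+\curl D)\|_{L^2}\|\Omega\|_{L^2}.
\]
By Lemma~\ref{lem:D} and Sobolev embedding, $\|\nabla D\|_{L^\infty}\le C$ and
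\[
\|U\cdot\nabla\curl D\|_{L^2}\le\|U\|_{L^{4/\alpha}}\|\nabla\curl D\|_{L^{4/(2-\alpha)}}\le Ce^{-\zeta\tau}N.
\]
Moreover, $\|U\|_{L^2}^2\le N\|U\|_X$. So, if $\tau_*$ is large, Young's inequality gives
\[
\tfrac12(N^2)'\le C\|U\|_{L^2}N+Ce^{-\zeta\tau}N^2\le\frac a2N^2+C\|U\|_X^2.
\]
The function $Z=e^{-2a(\tau-\tau_0)}N^2$ thus satisfies $Z'\le-aZ+Ce^{-2a(\tau-\tau_0)}\|U\|_X^2$. Hence
\begin{equation}\label{eq:strong}
\mathcal N(\tau)\le N(\tau_0)+C\sup_{\tau'\in[\tau_0,\tau]}e^{-a(\tau'-\tau_0)}\|U(\tau')\|_X.
\end{equation}

\textbf{Step 3: bootstrap.} Combining~\eqref{eq:sg},~\eqref{eq:weak}, and~\eqref{eq:strong}, we find $C_1\ge1$ such that
\[
\mathcal N(\tau)\le C_1N(\tau_0)+C_1\big(e^{-\zeta\tau_0}+e^{a(\tau-\tau_0)}\mathcal N(\tau)\big)\mathcal N(\tau).
\]
Increase $\tau_*$ so that $C_1e^{-\zeta\tau_*}\le1/4$, and let $\delta=1/(12C_1^2)$. While $E(\tau)\le\delta$, the bound $\mathcal N\le3C_1N(\tau_0)$ improves to $\mathcal N\le2C_1N(\tau_0)$. By continuity, the latter holds throughout. This proves~\eqref{eq:upper}, and~\eqref{eq:weak} then gives~\eqref{eq:approx}. \qed

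\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\textbf{Step 1: choice of the data.} Let $Q$ be the orthogonal projection of $X$ onto $X_0^\perp$. Since $\eta\in X_{m_0}$ and $\bar\eta\in X_{-m_0}$, we can normalize $\eta$ so that $\|Qe^{\tau\Lss}\Re\eta\|_X=2e^{a\tau}$ for all $\tau\geq0$. Mollifying $\Re\eta$ radially and using~\eqref{eq:sg}, we find a real, $m_0$-fold symmetric $\phi\in H^1_\df$ and $r>0$ such that
\begin{equation}\label{eq:ball}
\|\phi'-\phi\|_{H^1}\le r\quad\Longrightarrow\quad\|Qe^{\tau\Lss}\phi'\|_X\ge e^{a\tau},\qquad\forall\tau\ge0.
\end{equation}
Let $R=\|\phi\|_{H^1}+r$. With the constants of Theorem~\ref{thm:long}, fix $\tau_0\ge\tau_*$, $t_0=e^{\tau_0}$, and then $\varepsilon_0>0$, so that
\begin{equation}\label{eq:choices}
C_0Re^{-\zeta\tau_0}\le\frac14,\qquad\varepsilon_0Rt_0^{-a}\le\min\Big\{\delta,\frac1{4C_0R}\Big\}.
\end{equation}

By Theorem~\ref{thm:layer}, there is a divergence-free $v_0\in C_c^\infty$ with $\|Sv_0-\phi\|_{H^1}\le r/3$. Averaging over rotations by multiples of $2\pi/m_0$, we may take $v_0$ to be $m_0$-fold symmetric. It is nonzero by~\eqref{eq:ball}. Define
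\[
u^\nu_{\rm in}(x)=\varepsilon_0T_\nu^a\,\ell_\nu^{1-\alpha}v_0(x/\ell_\nu),\qquad c_0=\varepsilon_0\|v_0\|_{Y_1},
\]
so that $\|u_{\rm in}^\nu\|_{Y_\nu}=c_0\nu^{\kc}$. Choose $c_1>0$ so that $\|\psi\|_{Y_1}\le c_1/\varepsilon_0$ implies $\|S\psi\|_{H^1}\le r/3$.

\textbf{Step 2: the perturbation.} Rescale $u^\nu$ by~\eqref{eq:rescale} and decompose it as in~\eqref{eq:decomp}. The profile of $u^\nu$ at time $t$ is then
\begin{equation}\label{eq:profile}
\bar U+D(\tau)+U(\tau),\qquad\tau=\log(t/T_\nu),
\end{equation}
where $U$ depends on $\nu$. Let $T>0$ be arbitrary in case (1), and let $T=1$ in case (2). Below, $\nu$ is small and $t\in[t_0T_\nu,T]$.

In case (1), Theorem~\ref{thm:layer} gives $\|U(\tau_0)\|_{H^1}=o(T_\nu^a)$. Hence $E(\tau)=o(1)$ uniformly in $t$, and~\eqref{eq:upper} yields
\begin{equation}\label{eq:case1}
\|U(\tau)\|_{H^1}=o(1)\qquad\text{as }\nu\to0^+.
\end{equation}

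In case (2), we have $u_0=\varepsilon_0T_\nu^a(v_0+\psi)$ with $\|\psi\|_{Y_1}\le c_1/\varepsilon_0$. By Theorem~\ref{thm:layer}, $U(\tau_0)=\varepsilon_0T_\nu^a\phi'$, where $\|\phi'-\phi\|_{H^1}\le2r/3+O(T_\nu^a)\le r$. So $E(\tau)\le\varepsilon_0R(t/t_0)^a\le\delta$. By~\eqref{eq:approx},~\eqref{eq:ball}, and~\eqref{eq:choices},
\begin{equation}\label{eq:case2}
\|QU(\tau)\|_X\ge\varepsilon_0(t/t_0)^a\Big[1-C_0R\big(e^{-\zeta\tau_0}+E(\tau)\big)\Big]\ge\frac{\varepsilon_0}2(t/t_0)^a.
\end{equation}

In both cases, $\|u_0\|_{Y_1}\to0$, and~\eqref{eq:upper} gives
\begin{equation}\label{eq:integrable}
\int_{\tau_0}^{\log(T/T_\nu)}\|U(\tau)\|_{H^1}\,d\tau\le\frac{C_0\delta}a.
\end{equation}

\textbf{Step 3: the critical bound.} Let $q=2/\alpha$. We claim that
\begin{equation}\label{eq:critical}
\sup_{t\in[0,T]}\|\curl u^\nu(t)\|_{L^q}\le C,\qquad\text{uniformly for small }\nu.
\end{equation}
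This norm is invariant under~\eqref{eq:rescale}, so we estimate $\omega=\curl u$ on $[0,T/T_\nu]$. The datum is bounded in $H^1\subset L^q$. On $[0,t_0]$, we multiply the vorticity equation by $|\omega|^{q-2}\omega$, integrate the force term by parts, and absorb the gradient in the dissipation. With~\eqref{eq:fscale}, this gives
\[
\frac d{dt}\|\omega\|_{L^q}^2\le C\|\bar f\|_{L^q}^2\le C.
\]
For $t\ge t_0$, since $\tilde u\cdot\nabla\bar\omega=0$, we have
\[
(\p_t+u\cdot\nabla-\Delta)(\omega-\bar\omega)=\Delta\bar\omega-w\cdot\nabla\bar\omega.
\]
The $L^q$ estimate for this equation, written in the variable $\tau=\log t$, is
\[
\frac d{d\tau}\|\omega-\bar\omega\|_{L^q}\le e^{-\gamma\tau}\|\Delta\bar\Omega\|_{L^q}+\|U\cdot\nabla\bar\Omega\|_{L^q}\le C\big(e^{-\gamma\tau}+\|U\|_{H^1}\big).
\]
Since $\|\bar\omega(t)\|_{L^q}$ is constant,~\eqref{eq:critical} follows from~\eqref{eq:integrable}.

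\textbf{Step 4: the limit.} We have $\|u_0^\nu\|_{H^1}\le\ell_\nu^{1-\alpha}\|u_0\|_{H^1}\to0$. By Lemma~\ref{lem:compact} below, every sequence $\nu\to0^+$ has a subsequence along which $u^\nu$ converges in $C([0,T];H^1)$ to an Euler solution $u^{\rm E}$ with zero datum. By~\eqref{eq:critical} and the Calder\'on-Zygmund inequality, this subsequence is bounded in $L^\infty_tW^{1,2/\alpha}_x$. It therefore converges weakly-$*$ in that space and, by interpolation, strongly in $L^\infty_tW^{1,q}_x$ for $2\le q<2/\alpha$.

Fix $t\in(0,T]$ and let $\nu\to0^+$ in~\eqref{eq:profile}. Then $\tau\to\infty$, so $D(\tau)\to0$ by Lemma~\ref{lem:D}. In case (1),~\eqref{eq:case1} shows that $u^{\rm E}(t)=\bar u(t)$. The limit does not depend on the subsequence, so the whole family converges. In case (2), we have $Q\bar U=QD=0$, so~\eqref{eq:case2} shows that $u^{\rm E}(t)$ is not radial. \qed

\begin{lemma}[Compactness]\label{lem:compact}
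Let $u^k$ solve~\eqref{eq:NS} with viscosities $\nu_k\to0^+$ and data tending to zero in $H^1$. Then, for every $T>0$, a subsequence converges in $C([0,T];H^1)$ to a weak solution of~\eqref{eq:E} with zero datum.
\end{lemma}

\begin{proof}
The energy and enstrophy inequalities add up to
\begin{equation}\label{eq:H1ineq}
\|u^k(t)\|_{H^1}^2\le\|u^k(0)\|_{H^1}^2+2\int_0^t(\bar f,u^k)_{H^1}\,dt'.
\end{equation}
As $\bar f\in L^1_tH^1_x$, the sequence is bounded in $L^\infty_tH^1_x$. By the equation, $\p_tu^k$ is bounded in $L^\infty_tH^{-1}_x$. By the Arzel\`a-Ascoli theorem, a subsequence converges weakly in $H^1$, uniformly in time, to a weakly continuous $u$. It then converges in $C_tL^2_{\rm loc}$, so $u$ solves~\eqref{eq:E} with zero datum.

We claim that
\begin{equation}\label{eq:H1eq}
\|u(t)\|_{H^1}^2=2\int_0^t(\bar f,u)_{H^1}\,dt',\qquad\forall t\in[0,T].
\end{equation}
The energy equality holds because $u\in L^\infty_tL^4_x$ and $u\cdot\nabla u\in L^\infty_tL^{4/3}_x$. For the enstrophy, we use the commutator lemma of DiPerna and Lions~\cite[Lemma II.1]{DL}: if $u\in L^1_tH^1_x$, $\omega\in L^\infty_tL^2_x$, and $\varrho_\epsilon$ is a standard mollifier, then $u\cdot\nabla(\omega*\varrho_\epsilon)-(u\cdot\nabla\omega)*\varrho_\epsilon\to0$ in $L^1_tL^1_{\rm loc}$. Let $\omega=\curl u$, and let $\beta\in C^1$ have a bounded derivative, with $0\le\beta(z)\le z^2$ and $|\beta'(z)|\le2|z|$. We mollify the vorticity equation, multiply by $\beta'(\omega*\varrho_\epsilon)$ and a spatial cut-off, and remove first the mollifier and then the cut-off. This gives
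\[
\int\beta(\omega(t))\,dx=\int_0^t\!\!\int\beta'(\omega)\curl\bar f\,dx\,dt',\qquad\forall t\in[0,T].
\]
Letting $\beta(z)\to z^2$ proves~\eqref{eq:H1eq}. In particular, $u\in C([0,T];H^1)$.

If $t_k\to t$, then $u^k(t_k)\rightharpoonup u(t)$ in $H^1$, while~\eqref{eq:H1ineq} and~\eqref{eq:H1eq} give $\limsup\|u^k(t_k)\|_{H^1}\le\|u(t)\|_{H^1}$. So $u^k(t_k)\to u(t)$ strongly, and the convergence is uniform in time.
\end{proof}

\begin{thebibliography}{ABC+24}

\bibitem[ABC+24]{book} D. Albritton, E. Bru\'e, M. Colombo, C. De Lellis, V. Giri, M. Janisch, and H. Kwon. \emph{Instability and non-uniqueness for the 2D Euler equations, after M. Vishik}. Annals of Mathematics Studies 219, Princeton University Press, 2024.

\bibitem[ACM25]{ACM} D. Albritton, M. Colombo, and G. Mescolini. Non-unique vanishing viscosity solutions to the forced 2D Euler equations. arXiv:2507.19257, July 2025.

\bibitem[BGS02]{BGS} C. Bardos, Y. Guo, and W. Strauss. Stable and unstable ideal plane flows. \emph{Chinese Ann. Math. Ser. B}, 23:149--164, 2002.

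\bibitem[BT73]{BT} C. Bardos and L. Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. \emph{Arch. Rational Mech. Anal.}, 50:10--25, 1973.

\bibitem[CCS21]{CCS} G. Ciampa, G. Crippa, and S. Spirito. Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit. \emph{Arch. Ration. Mech. Anal.}, 240:295--326, 2021.

\bibitem[CFMS24]{CFMS} \'A. Castro, D. Faraco, F. Mengual, and M. Solera. A proof of Vishik's nonuniqueness theorem for the forced 2D Euler equation. arXiv:2404.15995, 2024.

\bibitem[Cho26]{Choi} H. Choi. Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity. arXiv:2610.37653, 2026.

\bibitem[Coi26]{Coi} M. P. Coiculescu. Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, Parts I and II. arXiv:2610.30655 and arXiv:2611.10211, 2026.

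\bibitem[DL89]{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem[DM24]{DM} M. Dolce and G. Mescolini. Self-similar instability and forced nonuniqueness: an application to the 2D Euler equations. arXiv:2411.18452, 2024.

\bibitem[EN00]{EN} K.-J. Engel and R. Nagel. \emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.

\bibitem[Ghi86]{G} J.-M. Ghidaglia. Some backward uniqueness results. \emph{Nonlinear Anal.}, 10:777--790, 1986.

\bibitem[HQSZ26]{HQSZ} T. Y. Hou, X. Qin, P. Song, and W. Zhang. Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity. arXiv:2610.40553, 2026.

\bibitem[Kat95]{Kato} T. Kato. \emph{Perturbation theory for linear operators}. Classics in Mathematics, Springer, 1995.

\bibitem[Lin04]{Lin} Z. Lin. Nonlinear instability of ideal plane flows. \emph{Int. Math. Res. Not.}, 2004(41):2147--2178.

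\bibitem[NSW21]{NSW} H. J. Nussenzveig Lopes, C. Seis, and E. Wiedemann. On the vanishing viscosity limit for 2D incompressible flows with unbounded vorticity. \emph{Nonlinearity}, 34:3112--3121, 2021.

\bibitem[SL05]{SL} R. Shvydkoy and Y. Latushkin. Essential spectrum of the linearized 2D Euler equation and Lyapunov-Oseledets exponents. \emph{J. Math. Fluid Mech.}, 7:164--178, 2005.

\bibitem[Tem77]{T} R. Temam. \emph{Navier-Stokes equations: theory and numerical analysis}. North-Holland, 1977.

\bibitem[Vis18a]{V1} M. Vishik. Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part I. arXiv:1805.09426, 2018.

\bibitem[Vis18b]{V2} M. Vishik. Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part II. arXiv:1805.09440, 2018.

\end{thebibliography}

\end{document}
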